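# Euler approximations without monotonicity: the case of scalar and order-preserving equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong rates for explicit approximations of stochastic differential equations (SDEs) with superlinearly growing coefficients are usually derived from global monotonicity or from exponential integrability. It is proved that scalar autonomous SDEs need neither. If the local Lipschitz constants grow polynomially and a coercivity condition holds, the tamed Euler scheme has order $1/2$ in the uniform $\mathcal L^1$ sense, however degenerate the noise. For smoother coefficients the tamed Milstein scheme has order $1$. The Euler result extends to elliptic order-preserving systems of any dimension. The choice of $\mathcal L^1$ is necessary: for $p>1$, the best $\mathcal L^p$ order on uniform grids over this class is $1/(2p)$. An adaptive Euler method restores every mean-square order below $1/2$.

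*MSC:* 60H35, 65C30. *Key words:* tamed schemes, nonmonotone coefficients, strong rate, comparison principle, coupling.

## 1. Introduction

Building on [14], Sabanis [21] obtained two kinds of results for explicit Euler schemes with superlinearly growing drift and diffusion coefficients. Strong convergence needs only coercivity and local conditions. The order $1/2$ was proved under polynomial Lipschitz bounds and the global monotonicity condition
$$2(x-y)(b(t,x)-b(t,y))+(p_1-1)|\sigma(t,x)-\sigma(t,y)|^2\le L|x-y|^2 .\tag{1.1}$$

Deciding from the coefficients when a rate survives without (1.1) has since become a central problem of the subject; see [6, 18] and, for a recent discussion, [4]. In dimension two and higher, convergence can be arbitrarily slow [6, 15]; see also [10]. For systems, even polynomial growth of the derivatives does not guarantee a polynomial rate [18].

The positive results substitute another restriction for (1.1). The perturbation theory of [13] uses exponential moments of the local monotonicity constant along the solution. The regularisation method of [3] treats bounded coefficients with nondegenerate noise. The scalar $\mathcal L^1$ estimates of [9, 19] allow an irregular diffusion coefficient but keep a one-sided Lipschitz drift. The almost sure rates of [8] give no control of mean errors.

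This article shows that for scalar autonomous equations (1.1) can be deleted, with no substitute. The scheme and the moment requirement are those of [21]. As an illustration, modulate the mean reversion of the $3/2$-model:
$$dX(t)=\lambda\bigl(2+\sin X(t)\bigr)X(t)\bigl(\mu-|X(t)|\bigr)\,dt+\xi|X(t)|^{3/2}\,dW(t),\tag{1.2}$$
where $\lambda,\mu,\xi$ and $X(0)$ are positive constants. The one-sided Lipschitz constant of the drift grows quadratically (see the Appendix), so the rate theorems of [16, 19, 21, 22] do not apply. The solution has polynomial tails, which obstructs the approach of [13]. Theorem 1 gives order $1/2$ whenever $2\lambda\ge9\xi^2$.

Theorems 2 and 3 treat the Milstein scheme and order-preserving systems. Theorem 4 shows that for scalar autonomous equations with bounded Lipschitz coefficients, the exponential constant produced by Gronwall's lemma can be replaced by a polynomial. Theorem 5 explains why mean-square arguments cannot give Theorem 1: without (1.1), the mean-square order on uniform grids can drop to $1/4$. Theorem 6 repairs this loss by adaptivity. No rate is claimed for general systems.

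The proof has three steps.

1. By the comparison principle, the distance between two solutions is controlled by the difference of two expectations, each involving only one solution.
2. In dimension one, this difference is estimated by waiting until one solution reaches the starting point of the other. The bound degenerates where both coefficients are small.
3. The error of the scheme over a suitable random time block is small at the same places, by exactly the compensating factor.

The second step is a shift-coupling in the sense of [1]. For systems it is replaced by the reflection coupling of [17], in the form used in [20]. Telescoping local errors along exact solutions is classical; see [22]. Stability in $\mathcal L^1$ was used in [11] for Cox–Ingersoll–Ross processes, whose drift is affine. The lower bound uses the Lévy area obstruction of [2] and a symmetrisation of the noise similar to that of [15].

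Some notation is needed. Euclidean and Hilbert–Schmidt norms are written $|\cdot|$, scalar products $xy$, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The closed ball with centre $z$ and radius $r$ is $B(z,r)$. The $\mathcal L^p(\Omega)$ norm is $\|\cdot\|_p$, and $[\,\cdot\,]$ denotes quadratic (co)variation. Positive constants $c,C$ may change from line to line and never depend on the step size.

## 2. Main results

Let $W$ be a $d_1$-dimensional Wiener process on a filtered probability space with the usual conditions. Fix $T>0$ and consider
$$dX(t)=b(t,X(t))\,dt+\sigma(t,X(t))\,dW(t),\tag{2.1}$$
where $b$ and $\sigma$ are Borel functions with values in $\mathbb R^d$ and $\mathbb R^{d\times d_1}$, and $X(0)$ is $\mathcal F_0$-measurable. Coefficients given on $[0,T]$ are extended by freezing time at $T$.

Let $l,L>0$ and $p_0\ge4l+2$. The basic conditions, for all $t,x,y$, are as follows.

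**A-1.** $|b(t,0)|+|\sigma(t,0)|\le L$, and
$$|b(t,x)-b(t,y)|\le L(\langle x\rangle+\langle y\rangle)^l|x-y|,\qquad|\sigma(t,x)-\sigma(t,y)|^2\le L(\langle x\rangle+\langle y\rangle)^l|x-y|^2 .$$

**A-2.** $2xb(t,x)+(p_0-1)|\sigma(t,x)|^2\le L\langle x\rangle^2$.

**A-3.** $\mathbb E|X(0)|^{p_0}<\infty$.

**Remark 1.** These conditions, including $p_0\ge4l+2$, follow from the hypotheses of Theorems 2 and 3 of [21], with the same $l$. They give a unique global solution $X^{s,x}$ from each initial time $s$ and point $x$. We write $X^x=X^{0,x}$.

The following conditions are used only where stated.

**A-4.** $d=d_1=1$, the coefficients are time independent and $C^2$, and $\langle x\rangle|b''(x)|+\langle x\rangle^2|\sigma''(x)|^2\le L\langle x\rangle^l$.

**A-5.** $\sigma\sigma^T\ge2\nu^2I$ for some $\nu>0$.

**A-6.** There is a closed convex cone $\mathcal C\subset\mathbb R^d$, with nonempty interior and containing no line, such that $y-x\in\mathcal C$ implies $X^{s,y}(t)-X^{s,x}(t)\in\mathcal C$ a.s. for all $t\ge s\ge0$.

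**Remark 2.** For $d=1$, A-6 holds automatically by pathwise uniqueness. It also holds for cooperative systems, in which $b_i$ is nondecreasing in $x_j$ for $j\ne i$ and the $i$th row of $\sigma$ depends only on $(t,x_i)$; see [5] and the Appendix. Examples are overdamped Langevin equations with ferromagnetic interactions and nonconvex single-site potentials.

Put $h=1/n$, $\kappa_n(t)=\lfloor nt\rfloor/n$ and, for $\gamma\in\{1/2,1\}$,
$$\chi_n(x):=\frac1{1+n^{-\gamma}|x|^{2\gamma l}} .$$
The scheme starts from $X_n(0)=X(0)$. With $y=X_n(\kappa_n(t))$, it is given by
$$dX_n(t)=\chi_n(y)\Bigl\{b(t,y)\,dt+\bigl(\sigma(t,y)+\mathbf 1_{\{\gamma=1\}}(\sigma\sigma')(y)(W(t)-W(\kappa_n(t)))\bigr)\,dW(t)\Bigr\}.\tag{2.2}$$
For $\gamma=1/2$ this is Model 2 of [21]. For $\gamma=1$ it is a tamed Milstein scheme of the type studied in [16]. Replacing $\chi_n$ by $1$ gives the classical schemes.

**Theorem 1.** *Let $d=1$, let $b,\sigma$ be time independent, and suppose A-1–A-3. Then the scheme (2.2) with $\gamma=1/2$ satisfies*
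$$\mathbb E\Bigl[\sup_{0\le t\le T}|X(t)-X_n(t)|\Bigr]\le Cn^{-\gamma}.\tag{2.3}$$

**Theorem 2.** *Under A-1–A-4, the scheme with $\gamma=1$ satisfies (2.3).*

**Theorem 3.** *Let $d$ be arbitrary and allow time dependence. Under A-1–A-3, A-5 and A-6, the scheme with $\gamma=1/2$ satisfies (2.3).*

**Corollary 1.** *In any of these three settings, suppose that A-2 and A-3 hold for every $p_0$, with $L$ depending on $p_0$. Then for all $p\ge1$ and $\varepsilon>0$,*
$$\mathbb E\Bigl[\sup_{0\le t\le T}|X(t)-X_n(t)|^p\Bigr]\le Cn^{-\gamma+\varepsilon}.$$

**Remark 3.** For $\gamma=1$ and Lipschitz $f$, the bias of $f(X_n(T))$ is thus $O(n^{-1})$ and the multilevel variance is $O(n^{-1+\varepsilon})$. By [7], $\mathbb Ef(X(T))$ can be computed to root-mean-square accuracy $\eta$ at cost $O(\eta^{-2-\varepsilon})$.

**Theorem 4.** *Let $d=1$, let $b,\sigma$ be time independent, and let $K,M>0$. Suppose that $b$ is $K$-Lipschitz, $\sigma$ is $\sqrt K$-Lipschitz, $|b|\le KM$ and $|\sigma|\le\sqrt KM$. If $\gamma=1$, suppose also that $d_1=1$, $b,\sigma\in C^2$, $|b''|\le K/M$ and $|\sigma''|\le\sqrt K/M$. Then the classical scheme satisfies*
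$$\mathbb E\Bigl[\sup_{0\le t\le T}|X(t)-X_n(t)|\Bigr]\le CM(1+KT)^3(K/n)^\gamma,$$
*where $C$ depends only on $d_1$.*

The next theorem shows that the exponent in Corollary 1 for $\gamma=1/2$ cannot be improved by any method which uses the same information.

**Theorem 5.** *Let $\varphi(x)=x+x^3$ and*
$$dX=\cos\varphi(X)\,dW^1+\sin\varphi(X)\,dW^2,\qquad X(0)=0.\tag{2.4}$$
*This equation satisfies A-1–A-3 with $l=4$ and every $p_0$. For all $p>1$ and $\varepsilon>0$ there is $c>0$ such that, for all large $n$ and every measurable function $\Xi$ of $(W(j/n))_{j\le2n}$,*
$$\mathbb E|X(2)-\Xi|^p\ge cn^{-1/2-\varepsilon}.$$

**Theorem 6.** *Suppose that the hypotheses of Theorem 1 hold for every $p_0$. Let either $\gamma=1/2$ and $p=2$, or let A-4 hold, $\gamma=1$ and $p\in[2,\infty)$. For every $\varepsilon>0$ there are explicit adaptive approximations $\widehat X_n$, using on average at most $Cn^{1+\varepsilon}$ time steps and evaluations of $W$, such that*
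$$\|X(1)-\widehat X_n\|_p\le Cn^{-\gamma+\varepsilon}.$$

**Remark 4.** Time independence cannot be dropped from Theorem 1, nor A-5 from Theorem 3; see Section 5.2.

## 3. Moment bounds and stability in the initial value

Condition A-1 gives $|b|\le C\langle x\rangle^{l+1}$ and $|\sigma|^2\le C\langle x\rangle^{l+2}$. For $\gamma=1$ it also gives $|\sigma\sigma'|\le C\langle x\rangle^{l+1}$. The first lemma is of a known kind [16, 21]. Its proof is included to show that monotonicity plays no part.

**Lemma 1.** *Suppose A-1–A-3, and A-4 if $\gamma=1$. Then, uniformly in $s$ and $n$,*
$$\sup_{s\le t\le s+T+1}\|\langle X^{s,x}(t)\rangle\|_{p_0}+\Bigl\|\sup_{s\le t\le s+T+1}\langle X^{s,x}(t)\rangle\Bigr\|_2\le C\langle x\rangle,\qquad\sup_{t\le T+1}\mathbb E\langle X_n(\kappa_n(t))\rangle^{p_0}\le C .$$
*Moreover, the supremum of $|X_n-x|$ over a single step started at $x$ has $\mathcal L^q$ norm at most $C_q\langle x\rangle$, for every $q<\infty$.*

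*Proof.* Let $V=\langle x\rangle^{p_0}$ and let $\mathcal A_t$ be the generator of (2.1). By A-2, $\mathcal A_tV\le CV$. Hence $e^{-C(t-s)}V(X^{s,x}(t))$ is a nonnegative supermartingale. This bounds the $p_0$th moments and gives $\mathbb P(\sup\langle X^{s,x}\rangle>r\langle x\rangle)\le Cr^{-p_0}$. Since $p_0>2$, the first estimate follows.

Write the increment of a step started at $x$ as $\Delta=\alpha+\beta$, where $\beta=\chi_n(x)\int\sigma(t,x)\,dW$. Put $a=\chi_n(x)h\langle x\rangle^l$. For both values of $\gamma$,
$$a\le C\sqrt h,\qquad\|\alpha\|_q\le C_qa\langle x\rangle,\qquad\|\beta\|_q\le C_q\sqrt a\,\langle x\rangle .$$
The same bounds hold for suprema over the step, which proves the last assertion.

Expand $V(x+\Delta)$ to third order. With $u=|\Delta|/\langle x\rangle$, the remainder is at most $CV(x)(u^4+u^{p_0\vee4})$, as one sees by treating $u\le1/2$ and $u>1/2$ separately. Terms of odd degree in $\beta$ have mean zero, because $W\mapsto-W$ fixes $\alpha$ and reverses $\beta$. The terms of types $\alpha\alpha$, $\alpha\beta\beta$ and $\alpha\alpha\alpha$, and the remainder, have mean $O(a^2V(x))$. Therefore, integrating over the step,
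$$\mathbb EV(x+\Delta)\le V(x)+\int\Bigl(\chi_n\nabla V\,b+\tfrac12\chi_n^2\operatorname{tr}(\sigma^TD^2V\sigma)\Bigr)(t,x)\,dt+ChV(x).$$
Since $V$ is convex and $\chi_n\le1$, the integrand is at most $\chi_n\mathcal A_tV\le CV$. Iterating $\mathbb EV(x+\Delta)\le(1+Ch)V(x)$ completes the proof. ∎

For a function $G$ define
$$D_s(x,y):=\mathbb E\sup_{s\le t\le s+T}|X^{s,y}(t)-X^{s,x}(t)|,\qquad U_s(x):=\mathbb E\int_s^{s+T}G(X^{s,x}(t))\,dt .$$
The next lemma takes the place of Gronwall's inequality.

**Lemma 2.** *Suppose A-1, A-2 and A-6. There is a continuous $G$ with $|G|\le C\langle x\rangle^{l+1}$ such that, whenever $y-x\in\mathcal C$,*
$$|b(t,y)-b(t,x)|\le G(y)-G(x),\qquad|\sigma(t,y)-\sigma(t,x)|^2\le|y-x|\,(G(y)-G(x)).\tag{3.1}$$
*For any such $G$ and $y-x\in\mathcal C$, with an absolute constant $C$,*
$$D_s(x,y)\le2|y-x|+C\bigl(U_s(y)-U_s(x)\bigr).\tag{3.2}$$

*Proof.* The dual cone of $\mathcal C$ contains a basis. To construct $G$ we may therefore change coordinates linearly so that $\mathcal C\subset[0,\infty)^d$; this only alters the constant in A-1. Set
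$$G_0(x)=(x_1+\dots+x_d)\langle x\rangle^l+A\sum_jx_j|x_j|^l .$$
Then
$$\partial_iG_0\ge\langle x\rangle^l-l\sqrt d\,|x_i|\langle x\rangle^{l-1}+A|x_i|^l\ge\tfrac12\langle x\rangle^l .$$
The last inequality is clear when $|x_i|\le\langle x\rangle/(2l\sqrt d)$, and otherwise holds for $A$ large. Integration along the segment gives $G_0(y)-G_0(x)\ge c(\langle x\rangle+\langle y\rangle)^l|y-x|$ for $y-x\in\mathcal C$. A multiple of $G_0$ thus satisfies (3.1).

Let $Z^*$ be the supremum in $D_s(x,y)$, and let $J=\int_s^{s+T}(G(X^{s,y})-G(X^{s,x}))\,dt$. By A-6, (3.1) and Davis's inequality,
$$\mathbb EZ^*\le|y-x|+\mathbb EJ+C\,\mathbb E(Z^*J)^{1/2}\le|y-x|+\tfrac12\mathbb EZ^*+C\,\mathbb EJ .$$
Since $\mathbb EZ^*<\infty$ and $\mathbb EJ=U_s(y)-U_s(x)$, this proves (3.2). ∎

**Lemma 3.** *Let $d=1$ and let the coefficients be time independent. Fix $z$ and $K>0$, and suppose that*
$$\rho:=\frac{|b(z)|}K+\frac{|\sigma(z)|}{\sqrt K}\tag{3.3}$$
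*is positive. Suppose that $b$ is $K$-Lipschitz and $\sigma$ is $\sqrt K$-Lipschitz on $B(z,\rho)$, and that $\mathbb E|G(X^w(t))|\le\Lambda$ for $w\in B(z,\rho)$ and $0\le t\le T$. Then, with an absolute constant $C$,*
$$|U_0(x)-U_0(y)|\le C\Lambda\Bigl(T+\frac1K\Bigr)\frac{|x-y|}\rho,\qquad x,y\in B(z,\rho/8).$$

*Proof.* Rescale space and time so that $z=0$ and $K=\rho=1$. Then $|b(0)|+|\sigma(0)|=1$. On $[-1/4,1/4]$ we have $|b|\le5/4$, and at least one of
$$|\sigma|\ge1/4,\qquad b\ge1/4,\qquad b\le-1/4$$
holds throughout. By reflection, assume that the first or the second holds. Then $f(w)=e^{50w}$ satisfies
$$\mathcal Af=(50b+1250|\sigma|^2)f\ge c>0\quad\text{on }[-1/4,1/4].$$

Let $x<y$, and let $\zeta$ be the exit time of $X^x$ from $(-1/4,y)$. Dynkin's formula shows that $\mathbb E\zeta<\infty$ and
$$f(x)+c\,\mathbb E\zeta\le f(y)-\bigl(f(y)-f(-1/4)\bigr)\,\mathbb P(X^x(\zeta)\ne y).$$
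Since $|x|,|y|\le1/8$, it follows that
$$\mathbb E\zeta+\mathbb P(X^x(\zeta)\ne y)\le C|x-y|.\tag{3.4}$$

Put $u(t,w)=\int_0^{t\vee0}\mathbb EG(X^w(r))\,dr$. For $|w|\le1$ and $t\le T$, this function is $\Lambda$-Lipschitz in $t$ and bounded by $\Lambda T$. The strong Markov property and time homogeneity give
$$u(T,x)=\mathbb E\int_0^{\zeta\wedge T}G(X^x(r))\,dr+\mathbb E\,u(T-\zeta,X^x(\zeta)).$$
Hence $|u(T,x)-u(T,y)|\le2\Lambda\,\mathbb E\zeta+2\Lambda T\,\mathbb P(X^x(\zeta)\ne y)$, and (3.4) applies. ∎

**Lemma 4.** *Suppose A-1, A-2 and A-5, and let $|G|\le C\langle x\rangle^{l+1}$. Then, uniformly in $s$,*
$$|U_s(x)-U_s(y)|\le C(\langle x\rangle+\langle y\rangle)^{3l/2+1}|x-y| .$$

*Proof.* Take $s=0$ and set $\sigma_0=(\sigma\sigma^T-\nu^2I)^{1/2}$. This is the upper left block of the even $\sqrt2$-Lipschitz function $r\mapsto(\max(r^2,2\nu^2)-\nu^2)^{1/2}$ applied to $\left(\begin{smallmatrix}0&\sigma\\\sigma^T&0\end{smallmatrix}\right)$. Functions of symmetric matrices keep their Lipschitz constants in the Hilbert–Schmidt norm. Thus $|\sigma_0(t,x)-\sigma_0(t,y)|\le2|\sigma(t,x)-\sigma(t,y)|$.

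By subdividing segments, it suffices to treat $0<|x-y|<a:=c_0\langle x\rangle^{-l/2}$, where $c_0\le1$ is fixed below. With independent $d$-dimensional Wiener processes $B,B'$, solve
$$d\xi=b(t,\xi)\,dt+\sigma_0(t,\xi)\,dB'+\nu\,dB,\qquad d\xi'=b(t,\xi')\,dt+\sigma_0(t,\xi')\,dB'+\nu(I-2ee^T)\,dB$$
from $x$ and $y$, where $r=|\xi-\xi'|$ and $e=(\xi-\xi')/r$. Let the processes coincide after they meet. Their laws are those of $X^x$ and $X^y$.

Let $\zeta$ be the first time at which $r\in\{0,a\}$ or $|\xi-x|=\langle x\rangle$. Before $\zeta$, the drift of $r$ is at most $C\langle x\rangle^lr$, and $d[r]\ge4\nu^2dt$. For small $c_0$ the drift of $2ar-r^2$ is therefore at most $Cc_0^2-4\nu^2\le-2\nu^2$. Consequently,
$$2\nu^2\,\mathbb E\zeta+a^2\,\mathbb P(r(\zeta)=a)\le2a|x-y| .$$
Itô's formula also gives
$$\langle x\rangle^2\,\mathbb P(|\xi(\zeta)-x|=\langle x\rangle)\le\mathbb E|\xi(\zeta)-x|^2\le C\langle x\rangle^{l+2}\,\mathbb E\zeta .$$
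Hence $\mathbb E\zeta+\mathbb P(r(\zeta)\ne0)\le C\langle x\rangle^{l/2}|x-y|$. Split $\int_0^T(G(\xi)-G(\xi'))\,dt$ at $\zeta\wedge T$ and apply Lemma 1 conditionally at $\zeta$. This gives
$$|U_0(x)-U_0(y)|\le C\langle x\rangle^{l+1}\bigl(\mathbb E\zeta+\mathbb P(r(\zeta)\ne0)\bigr),$$
which proves the claim. ∎

## 4. Proof of main results

### 4.1. The error over one block

In this subsection the step $h$ is any positive number, and $\chi_n$ is replaced by a Borel function $\chi$ with values in $[0,1]$. For $\gamma=1$ the equation is scalar and autonomous, with $d_1=1$. The first lemma is the classical error estimate with a small perturbation.

**Lemma 5.** *Let $b,\sigma$ be bounded and Lipschitz in $x$, with bounded second derivatives if $\gamma=1$. Suppose that $h^\gamma\le\delta\le1$ and $1-\chi\le\delta$. If the solution $X$ and the scheme $Y$ start at the same point, then for $q\ge2$*
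$$\Bigl\|\sup_{t\le1}|X(t)-Y(t)|\Bigr\|_q\le C\delta,$$
*where $C$ depends only on $q,d,d_1$ and the bounds on the coefficients.*

*Proof.* Let $R(t)=Y(t)-Y(0)-\int_0^tb(u,Y)\,du-\int_0^t\sigma(u,Y)\,dW$. By the Burkholder–Davis–Gundy and Gronwall inequalities, it suffices to show that $\|\sup_{t\le1}|R|\|_q\le C\delta$. Let $\kappa(t)$ be the last grid time not exceeding $t$. For $\gamma=1/2$ the bound follows from $\|Y(t)-Y(\kappa(t))\|_q\le C\sqrt h$.

For $\gamma=1$, put $y=Y(\kappa(t))$ and $w(t)=W(t)-W(\kappa(t))$. In every $\mathcal L^q$ we have $Y(t)-y=\sigma(y)w+O(\delta)$. Taylor's formula gives
$$\sigma(Y(t))=\chi(y)\bigl(\sigma(y)+(\sigma\sigma')(y)w\bigr)+O(\delta),\qquad b(Y(t))=\chi(y)b(y)+g(t)w+O(\delta),$$
where $g(t)=(b'\sigma)(y)$. With $m(t)=\kappa(t)+h-t\le h$, integration by parts on each step yields
$$\int_0^tgw\,du=\int_0^tgm\,dW-g(t)m(t)w(t).$$
The supremum of the right side is $O(h)$ in $\mathcal L^q$. ∎

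Let $D$ be the supremum of $D_s$ over grid times $s$. Consider a point $z$ and numbers $K>0$, $\rho\ge0$, $\delta\le1/2$, $S\ge\rho$ and $N\ge1$ with the following properties.

**B-1.** $|b(t,z)|/K+|\sigma(t,z)|/\sqrt K\le\rho$ and $(Kh)^\gamma\le\delta$. On $B(z,\rho)$, $b$ is $K$-Lipschitz, $\sigma$ is $\sqrt K$-Lipschitz and $1-\chi\le\delta$. If $\gamma=1$, then also $\rho|b''|\le2K$ and $\rho|\sigma''|\le2\sqrt K$ there.

**B-2.** $\rho D(x,y)\le S|x-y|$ for $x,y\in B(z,\rho/8)$.

**B-3.** $D(x,y)\le S+N(|x-z|+|y-z|)$ for all $x,y$, and $\|\sup_{s\le t\le s+1/K}|X^{s,z}(t)-z|\|_2\le S$ for all $s$.

Start the scheme $Y$ from $z$ at a grid time $s$. Its *block* ends at the first grid time $\tau>s$ for which
$$|Y(\tau)-z|>\rho/32\qquad\text{or}\qquad\tau-s\ge1/(2K).\tag{4.1}$$
Put $\mathcal E=\sup_{s\le t\le\tau}|X^{s,z}(t)-Y(t)|$.

**Lemma 6.** *Under B-1–B-3, with constants depending only on $d,d_1,N$ and $q$:*

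1. *$\tau-s\le1/K$ and $\mathbb E(\tau-s)\ge c/K$;*
2. *$\mathbb E\bigl[\mathcal E+D(X^{s,z}(\tau),Y(\tau)+\rho v)\bigr]\le CS(\delta+|v|)$ for $|v|\le1/32$;*
3. *$\mathbb P(\mathcal E>\eta\rho)\le C(\delta/\eta)^q$ for $0<\eta\le1$ and $q\ge2$.*

*Proof.* Since $Kh\le\delta\le1/2$, we have $\tau-s\le1/K$. If $\rho=0$, both processes stay at $z$ and the assertions are clear.

Otherwise use the coordinates $(x-z)/\rho$ and $K(t-s)$. The scheme keeps its form, with step $Kh$. Multiply the rescaled coefficients by a fixed smooth cutoff which equals $1$ on $B(0,1/2)$ and is supported in the open unit ball. Set $\chi=1$ outside the unit ball. By B-1, Lemma 5 applies with uniform constants to the resulting solution $\bar X$ and scheme $\bar Y$.

Every step of the block starts in $B(0,1/32)$, so $Y=\bar Y$ up to $\tau$. Moreover, $\|\sup_{t\le u}|\bar Y|\|_2\le C\sqrt u$ for $u\le1$. Thus the rescaled block length exceeds a small fixed $u$ with probability at least $1/2$. This proves (1).

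Let $\Omega_0$ be the event that, on $[0,1]$, $|\bar X-\bar Y|\le1/32$ and $\bar Y$ moves by at most $1/32$ within each step. Lemma 5 and a union bound with moments of order $2q+2$ give
$$\mathbb P(\Omega_0^c)\le C\delta^q+C(Kh)^q\le C\delta^q .$$
On $\Omega_0$ and up to $\tau$, we have $|\bar Y|\le1/16$ and $|\bar X|\le3/32$, so $\bar X$ is the rescaled true solution. Lemma 5 and Markov's inequality now give (3).

On $\Omega_0$, both arguments of $D$ in (2) lie in $B(z,\rho/8)$. By B-2 and Lemma 5, this event contributes at most $CS(\delta+|v|)$. By B-3, the random variable in (2) has $\mathcal L^2$ norm at most $CS$. Hence $\Omega_0^c$ contributes at most $CS\,\mathbb P(\Omega_0^c)^{1/2}\le CS\delta$. ∎

### 4.2. Uniform $\mathcal L^1$ convergence

Let $0=\tau_0<\tau_1<\cdots$ be grid-valued stopping times, and put $z_k=X_n(\tau_k)$. Let $Z_k$ follow $X_n$ up to $\tau_k$ and solve (2.1) afterwards. Then $Z_0=X$, and $Z_k=X_n$ on $[0,T]$ once $\tau_k\ge T$.

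The difference $Z_k-Z_{k+1}$ vanishes before $\tau_k$ and equals $Z_k-X_n$ on $[\tau_k,\tau_{k+1}]$. After $\tau_{k+1}$ it is a difference of two solutions. Conditioning at $\tau_{k+1}$ therefore gives
$$\mathbb E\sup_{t\le T}|X-X_n|\le\sum_k\mathbb E\bigl[\mathbf 1_{\{\tau_k<T\}}\Gamma_k\bigr],\qquad\Gamma_k:=\sup_{[\tau_k,\tau_{k+1}]}|Z_k-X_n|+D\bigl(Z_k(\tau_{k+1}),z_{k+1}\bigr).\tag{4.2}$$

*Proof of Theorems 1–3.* Put $K(z)=C_1\langle z\rangle^l$. Choose $C_1\ge1$ so large that $|b(t,z)|/K+|\sigma(t,z)|/\sqrt K\le\langle z\rangle/2$, and that the Lipschitz and second derivative bounds of B-1 hold with radius $\langle z\rangle/2$.

For Theorems 1 and 2, define $\rho(z)$ by (3.3) and set $S(z)=C\langle z\rangle^{l+1}$. Lemmas 1–3 give B-2.

For Theorem 3, set $\rho(z)=\langle z\rangle/2$ and $S(z)=C\langle z\rangle^{3l/2+2}$. Fix $e$ with $B(e,1)\subset\mathcal C$. Given $x,y$, the point $w=x+|x-y|e$ satisfies $w-x\in\mathcal C$ and $w-y\in\mathcal C$. Lemmas 2 and 4, applied to these two pairs, give B-2.

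In all cases Lemma 1 gives B-3, and B-1 holds with
$$\delta(z)=C_2h^\gamma\langle z\rangle^{2\gamma l}.$$
The exponent of $\langle z\rangle$ in $K(z)S(z)\delta(z)$ is $3l+1$, $4l+1$ and $7l/2+2$ in the three theorems, respectively. None exceeds $p_0$.

If $\delta(z_k)\le1/2$, define $\tau_{k+1}$ by (4.1). Parts (1) and (2) of Lemma 6 give
$$\mathbb E[\Gamma_k\mid\mathcal F_{\tau_k}]\le Ch^\gamma\langle z_k\rangle^{p_0}\,\mathbb E[\tau_{k+1}-\tau_k\mid\mathcal F_{\tau_k}].\tag{4.3}$$
If $\delta(z_k)>1/2$, put $\tau_{k+1}=\tau_k+h$. In this case $\sqrt h\,\langle z_k\rangle^l\ge c$, so Lemma 1 gives
$$\mathbb E[\Gamma_k\mid\mathcal F_{\tau_k}]\le C\langle z_k\rangle\le Ch^{1+\gamma}\langle z_k\rangle^{1+2l+2\gamma l}.$$
Thus (4.3) holds here too.

Each block has length at most $1$, and $\langle z_k\rangle\le2\langle X_n(\kappa_n(t))\rangle$ for $t\in[\tau_k,\tau_{k+1})$. By (4.2), (4.3) and Lemma 1,
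$$\mathbb E\sup_{t\le T}|X-X_n|\le Ch^\gamma\,\mathbb E\int_0^{T+1}\langle X_n(\kappa_n(t))\rangle^{p_0}\,dt\le Ch^\gamma .\qquad∎$$

*Proof of Corollary 1.* Let $Q=\sup_{t\le T}|X-X_n|$. Summing the bounds of Lemma 1 over the steps gives $\mathbb E\sup_{t\le T}|X_n|^r\le C_rn$ for every $r$. The tail estimate in that lemma's proof bounds all moments of $\sup_{t\le T}|X|$. Hence $\mathbb EQ^r\le C_rn$. By Hölder's inequality,
$$\mathbb EQ^p\le(\mathbb EQ)^{1-\theta}(\mathbb EQ^r)^\theta,\qquad\theta=\frac{p-1}{r-1}.$$
Take $r$ large. ∎

*Proof of Theorem 4.* Rescale so that $K=M=1$. This replaces $T$ by $KT$ and $h$ by $K/n$. We may assume $T\ge1$. If $h^\gamma>1/2$, boundedness of the coefficients gives the bound $CT(1+\sqrt h)\le CTh^\gamma$.

Otherwise take $K(z)=1$, $\rho(z)=|b(z)|+|\sigma(z)|\le2$ and $\delta=h^\gamma$. The function $G(x)=x-z$ satisfies (3.1), and Lemma 3 applies with $\Lambda=CT$. Also $D(x,y)\le|x-y|+CT$. Hence B-1–B-3 hold with $S=CT^2$ and $N=1$.

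By Lemma 6(1), the expected number of blocks starting before $T$ is at most $CT$. By Lemma 6(2), each has conditional mean contribution at most $CT^2h^\gamma$ to (4.2). ∎

### 4.3. Adaptive approximation

*Proof of Theorem 6.* Fix a small $\theta>0$, let $n$ be large, and put $R=n^\theta$. Multiply $b$ and $\sigma$ by $\psi(x/R)$, where $\psi$ is smooth, equals $1$ on $[-1/2,1/2]$ and is supported in $(-1,1)$.

The modified solution stays in $[-R,R]$ if it starts there, and is constant otherwise. Since $\sup_{t\le1}|X|$ has all moments, the modification changes $X(1)$ by $O(n^{-1})$ in $\mathcal L^p$. We therefore work with the modified equation, whose solution is again called $X$. It satisfies the hypotheses of Theorem 4 with $M=R$ and $K=CR^{l+2}$. If $|X(0)|>R$, the output is $X(0)$, which is exact.

For $m\ge n$ put $\delta=(K/m)^\gamma$ and $\eta=n^\theta\delta$, so that $\eta\le1/32$. Define $Y_m^+$ and $Y_m^-$ by running the classical scheme with step $1/m$, each in its own blocks (4.1), with $\rho$ given by (3.3). At the end of a block started at $z$, add $+\eta\rho(z)$ or $-\eta\rho(z)$, respectively. Cut the last block at time $1$ and shift there as well.

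The expected number of blocks is at most $CK$. If $\mathcal E\le\eta\rho$ in every block, then induction over the blocks and the comparison principle give
$$Y_m^-(1)\le X(1)\le Y_m^+(1).\tag{4.4}$$
By Lemma 6(3), this fails with probability at most $C_qKn^{-\theta q}$, for every $q$. The telescoping argument for Theorem 4, now using Lemma 6(2) with $v=\pm\eta$, gives
$$\mathbb E|Y_m^\pm(1)-X(1)|\le CMK^3\eta\le Cn^{a\theta}m^{-\gamma},\tag{4.5}$$
where $a$ depends only on $l$.

Compute $H_m=|Y_m^+(1)-Y_m^-(1)|$ for $m=n,2n,4n,\dots$ along the same Brownian path. Stop as soon as
$$H_m\le m^{1-\gamma}/n\qquad\text{or}\qquad m\ge n^p .$$
Let $\widehat X_n$ be the projection of $Y_m^+(1)$ onto $[-R,R]$. Its error never exceeds $2R$.

There are $O(\log n)$ levels. By (4.5), level $2m$ is reached with probability at most $Cn^{1+a\theta}/m$, and it costs $O(m)$. The expected cost is therefore $O(n^{1+a\theta}\log n)$.

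On the event (4.4), stopping at level $m$ by the first rule contributes to $\mathbb E|X(1)-\widehat X_n|^p$ at most
$$(m^{1-\gamma}/n)^{p-1}\,\mathbb EH_m\le Cn^{a\theta-\gamma p}.$$
This inequality holds for both admissible choices of $(\gamma,p)$. By (4.5), the second rule contributes at most $C(2R)^{p-1}n^{a\theta-\gamma p}$. Failures of (4.4) contribute $O(n^{-p})$ for $q$ large. Sum over the levels and choose $\theta$ small. ∎

## 5. Optimality results

### 5.1. Proof of Theorem 5

The diffusion coefficient in (2.4) has norm $1$, and its derivative has norm $\varphi'=1+3x^2$. This gives A-1–A-3 and shows that every solution is a Brownian motion. We may assume $\varepsilon\le p-1$.

**Lemma 7.** *The solutions of (2.4) satisfy*
$$\mathbb E|X^y(1)-X^x(1)|^p\ge c\,\langle x\rangle^{-4(p-1)}|y-x|^{1+\varepsilon}.$$

*Proof.* For $x\ne y$, the process $Z=|X^y-X^x|$ is a strictly positive martingale. Jensen's inequality settles the case $Z_0>1$, so let $Z_0\le1$. By symmetry, let $x\ge0$. With $\Psi=\varphi(X^y)-\varphi(X^x)$,
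$$d[Z]=2(1-\cos\Psi)\,dt,\qquad|d[X^x,Z]|=(1-\cos\Psi)\,dt .$$
Under $d\mathbb Q=(Z_1/Z_0)\,d\mathbb P$, the process $B=X^x-x-\int Z^{-1}d[X^x,Z]$ is a Brownian motion. Moreover, $\log(Z/Z_0)=N+\frac12[N]$ for a $\mathbb Q$-local martingale $N$ with $d[N]=Z^{-2}d[Z]$.

For $R\ge1$ put $k=\varphi'(x+R+4)$ and $\zeta=\inf\{t:Z_t\ge k^{-2}\}$. Consider the event
$$F=\bigl\{|B_t-(R+2)\min(2t,1)|\le1/2\text{ for all }t\le1\bigr\}.$$
By the Cameron–Martin formula, $\mathbb Q(F)\ge ce^{-(R+2)^2}$.

As long as $t<\zeta$ and $|X^x|\le x+R+3$, we have $|\Psi|\le kZ\le1$, and the drift of $X^x$ has modulus at most $k^2Z/2<1/2$. By continuity, these bounds persist throughout $[0,1]$ on $F\cap\{\zeta>1\}$. On this event both solutions are at least $R$ during $[1/2,1]$. There $|\Psi|\ge3R^2Z$, and so $[N]_1\ge2R^4$.

The process $e^{-N/2-[N]/8}=(Z_0/Z)^{1/2}e^{[N]/8}$ is a $\mathbb Q$-supermartingale. Hence
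$$\mathbb Q(F\cap\{\zeta>1\})\le Z_0^{-1/2}e^{-R^4/4}.$$
Choose $R^4=C+4\log(1/Z_0)$. The right side is then at most $e^{-R^4/8}$, which is at most $\mathbb Q(F)/2$ for $C$ large. It follows that
$$\mathbb EZ_1^p\ge\mathbb EZ_{\zeta\wedge1}^p=Z_0\,\mathbb E_{\mathbb Q}Z_{\zeta\wedge1}^{p-1}\ge cZ_0\,k^{-2(p-1)}e^{-(R+2)^2}.$$
Since $k\le C\langle x\rangle^2R^2$ and $R^2\le C+2\sqrt{\log(1/Z_0)}$, the claim follows. ∎

*Proof of Theorem 5.* Obtain $\widetilde W$ from $W$ by independently resampling the Brownian bridges between the grid points in $[0,1]$. Let $\widetilde X$ be the corresponding solution. The pairs $(X(2),\Xi)$ and $(\widetilde X(2),\Xi)$ have the same law, and the two solutions are driven by the same noise on $[1,2]$. By Lemma 7,
$$2^p\,\mathbb E|X(2)-\Xi|^p\ge\mathbb E|X(2)-\widetilde X(2)|^p\ge cJ,\qquad J:=\mathbb E\frac{|X(1)-\widetilde X(1)|^{1+\varepsilon}}{\langle X(1)\rangle^{4(p-1)}}.\tag{5.1}$$

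Let $w(t)=W(t)-W(\kappa_n(t))$ and $A=\int_0^1(w^1dW^2-w^2dW^1)$. Then $\|A\|_r\le C_rn^{-1/2}$ for every $r$. Reversing time within each step preserves the grid values and changes the sign of $A$. Thus $A$ has conditional mean zero given the grid values, and conditional independence gives $\mathbb E[A\widetilde X(1)]=0$.

On the other hand,
$$\mathbb E[AX(1)]=\int_0^1\mathbb E\bigl[w^1\sin\varphi(X)-w^2\cos\varphi(X)\bigr]\,dt .$$
The expression in brackets vanishes at grid times. By Itô's formula, its drift within a step is $\varphi'(X)\ge1$ plus a term bounded by $|w|(\varphi'(X)^2+|\varphi''(X)|)$. The latter has mean $O(n^{-1/2})$. Hence $\mathbb E[AX(1)]\ge1/(4n)$ for large $n$.

Since $X(1)$ is Gaussian, Hölder's inequality gives
$$\frac1{4n}\le\mathbb E\bigl[A(X(1)-\widetilde X(1))\bigr]\le Cn^{-1/2}J^{1/(1+\varepsilon)}.$$
Thus $J\ge cn^{-(1+\varepsilon)/2}$, and (5.1) completes the proof. ∎

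### 5.2. Degenerate equations with time-dependent coefficients

Take $T=1$, $\sigma=0$ and $b(t,x)=1+\sin((x-t)^3)$. Let $X(0)$ take the values $a_j=(2\pi j)^{1/3}$, $j\ge1$, with probabilities proportional to $e^{-a_j}$. Then A-1–A-3 and A-6 hold with $l=2$ and every $p_0$, and $X(t)=X(0)+t$.

For large $n$, let $j$ be minimal with $a_j^2\ge6\log n$. On $\{X(0)=a_j\}$ put $v=X-X_n$, where $\gamma=1/2$, and suppose that $\sup_{t\le1}|v|\le1/(4a_j^2)$. Then $1/2\le\chi_n\le1-n^{-1/2}$ along the scheme.

We have $X_n(\kappa_n(t))-t=a_j-u$ with $u=v(\kappa_n(t))+t-\kappa_n(t)$. Also $\sin((a_j-u)^3)\le-a_j^2u$ for $0\le u\le1/(3a_j^2)$. By induction, $v\ge0$ and
$$v\Bigl(\frac{k+1}n\Bigr)\ge\Bigl(1+\frac{a_j^2}{2n}\Bigr)v\Bigl(\frac kn\Bigr)+n^{-3/2}.$$
This forces $v(1)\ge n^{-3/2}e^{a_j^2/3}\ge n^{1/2}$, a contradiction. Therefore
$$\mathbb E\sup_{t\le1}|X-X_n|\ge ca_j^{-2}e^{-a_j}\ge e^{-C\sqrt{\log n}},$$
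and the scheme has no polynomial rate.

## Appendix

*Equation (1.2).* Here $|b'(x)|\le C\langle x\rangle^2$ and $|\sigma'(x)|^2\le C\langle x\rangle$, so A-1 holds with $l=2$. Furthermore,
$$2xb(x)+(p_0-1)\sigma(x)^2\le6\lambda\mu x^2+\bigl((p_0-1)\xi^2-2\lambda\bigr)|x|^3 .$$
Thus A-2 holds with $p_0=10=4l+2$ when $2\lambda\ge9\xi^2$. At $x=(2k+1)\pi>0$,
$$b'(x)=\lambda\bigl(x^2-(\mu+4)x+2\mu\bigr),$$
so (1.1) fails for every $L$ and every $p_1\ge1$.

*Cooperative systems.* Use the coordinatewise order. If $u_i>v_i$ and $u,v$ lie in a fixed bounded set, then
$$b_i(t,u)-b_i(t,v)\le b_i(t,u\vee v)-b_i(t,v)\le C|(u-v)^+| ,$$
and the $i$th rows of $\sigma(t,u)$ and $\sigma(t,v)$ differ by at most $C(u_i-v_i)$. For $x\le y$, apply Itô's formula to $|(X^{s,x}-X^{s,y})^+|^2$ up to the exit from that set. Gronwall's lemma shows that this process vanishes. Hence A-6 holds with $\mathcal C=[0,\infty)^d$.
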